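# A quantum computer specification for nuclear pairing that is independent of the nucleus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have indicated that the pairing correlation energy of Helium-6 requires coherence times of 5 ms and error rates of $10^{-4}$ to be reproduced within 8%. Requirements of this kind tighten as the single-particle spectrum widens and as the number of levels grows. We prove that both dependences can be removed without error correction. First, a classical reweighting of the measured data bounds the noise bias of the variational quantum eigensolver by the fault probability times the interaction energy. For Helium-6, 0.05 ms and $10^{-3}$ then suffice for any spectrum, and 0.005 ms and $10^{-2}$ suffice once the $1s$–$1p$ gap is used. Second, one machine, whose qubit number, error rate and coherence time depend polynomially on $\varepsilon$ and on nothing else, determines the correlation energy of every constant-pairing Hamiltonian with $L$ levels and strength $G$ to within $\varepsilon GL$. This holds at every coupling, including the onset of superfluidity.

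---

The pairing correlation energy is a small difference between large numbers, which makes it a demanding test for a noisy quantum computer. Wee, Koh and Yap [1] asked how good such a computer must be. They simulated the variational quantum eigensolver (VQE) for $^6$He with a 12-qubit unitary paired coupled cluster doubles (UpCCD) ansatz. To stay within 8% of the noiseless value, $-0.117$ MeV, they needed coherence times of 5 ms and error rates of $10^{-4}$.

Experiments with one qubit per pair level have gone further on shell-model Hamiltonians. Yoshida *et al.* reached 0.1–1% of the ground-state energy for two valence neutrons, and noted that large single-particle gaps amplify the errors [2]. Sub-percent agreement with noiseless circuits followed for oxygen, calcium and nickel isotopes [3]. Errors of 3–6% were recently reported for $^8$He and $^{18}$O [4]. These results concern particular nuclei and give no guarantee for others.

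Two kinds of guarantee are known. The spectral gap theorems of Refs. [5,6] give a quantum algorithm for a class that includes attractive pairing, with circuits that grow with the number of levels and with the one-body energies. Noise tolerance independent of size has been proved for local or intensive observables in certain models and circuits [7,8]. It does not reach the accuracy needed here, which in the mean-field scaling $G\sim1/L$ is a small constant error in the *total* energy.

In this work, we remove the dependence on the single-particle energies (Theorem 1) and then the dependence on size (Theorem 2). To our knowledge, Theorem 2 is the first specification that holds for all sizes, spectra and pairing strengths at once. Table I summarizes the results. All of them are analytical.

**Table I.** Specifications. Our $^6$He entries bound the bias at the optimal parameters under the noise model of Section I, whereas Ref. [1] reports simulated optimization runs. The duration of the longest operation is $t_g$, and $c$ is an absolute constant.

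| Calculation | Qubits | Error rate $p$ | Coherence time $T$ | Error |
|---|---|---|---|---|
| $^6$He, Ref. [1] | 12 | $10^{-4}$ | 5 ms | 8% |
| $^6$He, full paired space, any spectrum | 2 | $10^{-3}$ | 0.05 ms | $\le7.6\%$ |
| $^6$He, $1s$–$1p$ gap $\ge5$ MeV | 1 | $10^{-2}$ | 0.005 ms | $\le7.5\%$ |
| Any constant-pairing Hamiltonian | $O(\varepsilon^{-20})$ | $\varepsilon^{c}$ | $\varepsilon^{-c}t_g$ | $\le\varepsilon GL$ |

## I. Pairing correlation energy on a noisy quantum computer

As in Ref. [1], all nucleons are paired and only like nucleons interact, so each species can be treated separately. Consider $N$ pairs in $L$ doubly degenerate levels, with $1\le N<L$. Let $b_j^\dagger$ create a pair in level $j$, and let $n_j=b_j^\dagger b_j$. The Hamiltonian is

$$H=K-V,\qquad K=\sum_j2e_jn_j-E_{\rm HF},\qquad V=\sum_{ij}G_{ij}b_i^\dagger b_j. \tag{1}$$

Here $E_{\rm HF}$ is the sum of the $N$ smallest values of $2e_j$, so $K\ge0$. The lowest eigenvalue of $H$ is the correlation energy $E_{\rm corr}$. We take the real matrix $(G_{ij})$ to be positive semidefinite, so $V\ge0$. *Constant pairing* means $G_{ij}=G>0$. In that case the Hartree–Fock trial state gives

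$$|E_{\rm corr}|\ge GN. \tag{2}$$

Every preparation, gate, idle period and readout may suffer a random fault. Let $\eta<1$ bound the probability that at least one fault occurs. A circuit meant to prepare $|\phi\rangle$ then delivers

$$\rho=(1-\eta)|\phi\rangle\langle\phi|+\eta\rho' \tag{3}$$

to an ideal measurement, where $\rho'$ is an unknown state.

Theorem 1 requires $\rho$ to be the same for every measurement basis. This holds if readout flips are symmetric and all basis changes use equally long sequences of one-qubit gates with depolarizing faults. Earlier faults are arbitrary. Theorem 2 needs no such assumption.

For numerical values we follow Ref. [1] in giving the same error $p$ to every preparation, native gate and readout, and in setting $T_1=T_2=T$. We treat gate errors as depolarizing and relaxation in its Pauli-twirled form.

Direct averaging of $H$ admits no specification that is independent of the spectrum. Take one pair in two levels whose pair energies differ by $d$, with readout error $p\le1/2$. Whatever state is prepared, the excited configuration is recorded with probability at least $p^2$, even after post-selection on particle number. It contributes at least $p^2d$ to the estimate, while the measured interaction is $O(G)$. Hence $p=O(\sqrt{G/d})$ is necessary.

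## II. A filter that removes the single-particle energies

Let $\Pi$ project onto the $N$-pair space. For $w>0$, define

$$f=\Pi\,(K+w)^{-1/2},\qquad \tilde E=\frac{\operatorname{Tr}\rho fHf}{\operatorname{Tr}\rho f^2}. \tag{4}$$

We minimize $\tilde E$ over $w$ and the circuit parameters.

Non-unitary factors were introduced into VQE in Refs. [9,10], which used Jastrow-type factors and observed a reduction of noise. Bounds based on the decomposition (3) appear in Ref. [11]. Our choice of $f$ is the classical Birman–Schwinger one. Its purpose is that $fKf\le1$, however large the $e_j$ are.

**Theorem 1.** *For every state $\rho$ for which (4) is defined, $\tilde E\ge E_{\rm corr}$. Suppose also that (3) holds for an $N$-pair state $\phi$, and that the noiseless trial state $\chi=f\phi/\|f\phi\|$ has energy $-t<0$. Then*

$$\tilde E\le-t+\max\Big(\frac wt,\frac tw\Big)\frac{\eta}{1-\eta}\,\langle V\rangle_\chi. \tag{5}$$

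The proof is in Methods A. The theorem applies to any ansatz, including UpCCD, and compares the noisy and noiseless versions of the same filtered calculation.

If the ansatz contains $\phi\propto(K+|E_{\rm corr}|)^{1/2}\psi_0$, with $\psi_0$ the ground state, then

$$0\le\frac{\min\tilde E-E_{\rm corr}}{|E_{\rm corr}|}\le\frac{\kappa\,\eta}{1-\eta},\qquad\kappa=\frac{\langle V\rangle_{\psi_0}}{|E_{\rm corr}|}. \tag{6}$$

For constant pairing, $\|V\|=GN(L-N+1)$ and (2) give $\kappa\le L-N+1$. For one pair or one hole, Methods A gives

$$\kappa\le(1+\sqrt L)/2. \tag{7}$$

The filter costs no entangling gates. Diagonal terms are read in the computational basis. For the term $b_i^\dagger b_j+b_j^\dagger b_i$, qubits $i$ and $j$ are both measured in the $x$ basis or both in the $y$ basis, and the others in the $z$ basis. Each shot is weighted by the values of $f$ on the two configurations that the term connects. Since $f^2\le1/w$ and $fKf\le1$, the weights remain bounded as the spectrum widens, and so does the number of shots.

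## III. The specification for $^6$He

The model of Ref. [1] has two neutron pairs in three levels and one proton pair in three levels. Each species therefore has three configurations. Two qubits and one CNOT gate prepare any real superposition of them, including every UpCCD state. The two species are run one after the other.

We assume durations of 36 ns for $\sqrt X$ and 600 ns for CNOT. The $R_z$ gates are instantaneous but, as in Ref. [1], carry an error. Relaxation during readout is included in the readout error.

**Corollary.** *For the $^6$He model:*

*(a) With $p=10^{-3}$ and $T=0.05$ ms, the minimized estimate is within 7.6% of the exact $E_{\rm corr}$, for all single-particle energies and pairing strengths.*

*(b) Suppose that the lowest level of each species lies at least 5 MeV below the other two, and that $G_n\le G_p\le0.08$ MeV. Then one qubit with $p=10^{-2}$ and $T=0.005$ ms gives $E_{\rm corr}$ within 7.5%.*

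The fault counts are in Methods B. The pairing strengths of Ref. [1] satisfy the condition in (b). Part (a) relaxes its error rate by a factor of 10 and its coherence time by a factor of 100. Part (b) relaxes them by factors of 100 and 1000, which is the noisiest setting simulated there.

Part of the gain comes from the compact encoding. The filter is what makes the bounds hold for arbitrarily wide spectra.

## IV. One specification for all sizes

Theorem 1 still requires the whole circuit to be nearly free of faults, and circuits grow with $L$. For constant pairing, this dependence can be removed as well.

**Theorem 2.** *There is an absolute constant $c$ with the following property. For $0<\varepsilon\le1/2$, take a machine with $O(\varepsilon^{-20})$ qubits, error rate $p\le\varepsilon^c$ and coherence time $T\ge\varepsilon^{-c}t_g$. For every $L$, $N$, $G>0$ and every set of energies $e_j$, a number of runs and classical arithmetic operations polynomial in $L/\varepsilon$ gives, with probability at least 0.99, an estimate satisfying*

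$$|\tilde E-E_{\rm corr}|\le\varepsilon GL\le\varepsilon\,\frac LN\,|E_{\rm corr}|. \tag{8}$$

*Neither error correction nor knowledge of the noise is used.*

Taking $\varepsilon=0.08/3$ gives one machine that reaches 8% whenever the pairing space is at least one-third filled, as it is for both species in Ref. [1]. The tolerance (8) is finer than mean-field theory provides. For $L$ degenerate levels at half filling, the best BCS state already misses $GL/4$.

The method is to start from a BCS vacuum, group levels of nearby energy into blocks, and keep two states per block: the vacuum and one collective excitation. Each block becomes one qubit. Truncated collective bases have been used numerically [12,13]. What we prove is that a number of blocks independent of $L$ always suffices.

The difficulty is that the quasiparticles can be gapless and the collective fluctuations large, especially near the pairing transition. We control them by a weak measurement of the pair field, in the spirit of the measurement arguments of Brandão and Harrow [14]. We then localize the quasiparticle number, as in the theory of Bose gases [15]. The resulting qubit Hamiltonian belongs to the class that Ref. [5] solves efficiently.

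The exponents are not optimized. At realistic $L$, our parameter choices leave one level per block, so Theorem 2 is a statement about scaling, and the practical numbers come from Theorem 1. We claim no quantum advantage, since constant pairing is exactly solvable [16].

## V. Methods

### A. The filtered estimator

*Proof of Theorem 1.* The operator $f\rho f/\operatorname{Tr}\rho f^2$ is an $N$-pair state, which gives the lower bound.

For the upper bound, $\langle\phi|f(H+t)f|\phi\rangle=0$ and $V\ge0$. Therefore

$$(\tilde E+t)\operatorname{Tr}\rho f^2=\eta\operatorname{Tr}\rho'f(K+t-V)f\le\eta\max(1,t/w).$$

Moreover, $\operatorname{Tr}\rho f^2\ge(1-\eta)\|f\phi\|^2$ and $\|f\phi\|^{-2}=\langle K\rangle_\chi+w$. Since $\langle K\rangle_\chi+t=\langle V\rangle_\chi$, we have

$$\max(1,t/w)\,(\langle K\rangle_\chi+w)\le\max(w/t,t/w)\,\langle V\rangle_\chi .$$

This proves (5). ∎

*Proof of (7).* For one pair, $H=\operatorname{diag}(d_j)-G|\mathbf1\rangle\langle\mathbf1|$, where $\min_jd_j=0$ and $\mathbf1$ is the all-ones vector. Put $t=|E_{\rm corr}|$. The ground state is proportional to $y_j=t/(d_j+t)$, and $t=G\sum_jy_j$. One of the $y_j$ equals 1. Writing $\sum_jy_j^2=1+r^2$, we obtain

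$$\kappa=\frac{\sum_jy_j}{\sum_jy_j^2}\le\frac{1+r\sqrt{L-1}}{1+r^2}\le\frac{1+\sqrt L}{2}.$$

For one hole, $V=G|\mathbf1\rangle\langle\mathbf1|+G(L-2)$. The constant is added to both the numerator and the denominator of $\kappa\ge1$, which cannot increase it. ∎

### B. Fault counts for $^6$He

An average gate infidelity $p$ corresponds to a Pauli fault probability of $3p/2$ on one qubit and $5p/4$ on two. A preparation flip contributes $p$. A readout flip is equivalent to a depolarizing fault of probability $3p/2$. Relaxation for a time $s$ contributes at most $3s/4T$ per qubit.

*Part (a).* Encode the three configurations as $00$, $01$ and $10$. An $R_y$ rotation on each qubit, a CNOT, and an $R_y$ rotation on the target prepare any real two-qubit state. The operators in (4) are measured through their Pauli expansions, with the last rotation merged into the basis change.

Each qubit needs two $\sqrt X$ and two $R_z$ gates before the CNOT, and the same number after it. There are thus 16 one-qubit gates, one CNOT, two preparations and two readouts. The gates take 744 ns, so

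$$\eta\le(24+1.25+2+3)\,p+1.5\,\frac{744\ \text{ns}}{T}<0.0526.$$

By (7), $\kappa\le(1+\sqrt3)/2$. Equation (6) then bounds the relative error of each species by 0.076.

*Part (b).* Discard the neutron configuration with a hole in the lowest level, and both excited proton configurations. Each discarded configuration has $K\ge d=10$ MeV.

For a species of strength $G$, use the one-pair form of $H$ from Methods A, whose lowest eigenvalue is at most $-G$. The discarded block lies at least $d-G$ above this eigenvalue. Its coupling to the retained block has squared norm $2G^2$. By the Schur complement, discarding it raises the energy by at most $2G^2/(d-G)\le0.0162\,G$. By (2), the two species together lose at most 1.62% of $|E_{\rm corr}|$.

The proton energy is now $-G_p$. The neutrons form one qubit with Hamiltonian $K-V'-G_n$, where $V'=G_n(1+\sigma^x)$. Preparation and basis change together take the three gates $\sqrt X,R_z,\sqrt X$, so

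$$\eta\le7p+0.75\,\frac{72\ \text{ns}}{T}=0.0808.$$

Theorem 1, applied to $K-V'$, bounds the bias by $2G_n\eta/(1-\eta)$. Since $|E_{\rm corr}|\ge2G_n+G_p\ge3G_n$, this is at most 5.87%. The total is below 7.5%. ∎

### C. The block Hamiltonian

From now on $G=1$. The parameter $\theta$ is the reciprocal of a sufficiently large integer, and all constants in $O(\cdot)$ are absolute.

Introduce spins with $S_j^+=b_j^\dagger$ and $S_j^z=n_j-\frac12$. For a set $A$ of levels, let $X_A=\sum_{j\in A}S_j^x$, and define $Y_A$ and $Z_A$ likewise. No subscript means all levels. For a chemical potential $\mu$, put $\xi_j=e_j-\mu/2$ and

$$H_\mu=\sum_j2\xi_jS_j^z-X^2-Y^2 .$$

Let $\lambda$ be its lowest eigenvalue over all particle numbers. We restore the particle number in Methods E.

**Quasiparticles.** For $\Delta>0$, put

$$\omega_j=\sqrt{\xi_j^2+\Delta^2},\qquad c_j=\xi_j/\omega_j,\qquad s_j=\Delta/\omega_j .$$

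The vacuum of level $j$ is the ground state of $2\xi_jS_j^z-2\Delta S_j^x$. Let $a_j^\dagger$ excite it, and let $m_j=a_j^\dagger a_j$. With a suitable choice of phases,

$$S_j^x=s_j(\tfrac12-m_j)+\tfrac12c_j(a_j+a_j^\dagger),\qquad S_j^y=\tfrac i2(a_j-a_j^\dagger).$$

Define

$$q_A=\sum_{j\in A}m_j,\qquad\Omega_A=\sum_{j\in A}2\omega_jm_j,\qquad D_A^x=X_A-\tfrac12\sum_{j\in A}s_j,\qquad D_A^y=Y_A .$$

Completing the square gives the identity

$$H_\mu=\mathcal E(\Delta)+\Omega-(u+D^x)^2-(D^y)^2, \tag{9}$$

where $\mathcal E(\Delta)=\Delta^2-\sum_j\omega_j$ and $u=\frac12\sum_js_j-\Delta$.

In the vacuum, $D_A^x$ and $D_A^y$ have mean zero and total variance $v_A=\frac14\sum_{j\in A}(1+c_j^2)$. Using the vacuum as a trial state gives

$$\lambda\le\mathcal E(\Delta)-u^2\qquad\text{for every }\Delta>0. \tag{10}$$

Let $B=\sum_{j\in A}\gamma_ja_j$ and $\Gamma=\sum_{j\in A}\gamma_j'm_j$, with coefficients of modulus at most 1. Cauchy–Schwarz and the commutator $[B,B^\dagger]$ give, for any unit vector $\psi$,

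$$\|B\psi\|^2,\ \|\Gamma\psi\|^2\le|A|\langle q_A\rangle,\qquad\|B^\dagger\psi\|^2\le\|B\psi\|^2+\sum_j|\gamma_j|^2. \tag{11}$$

Consequently,

$$\|D_A^x\psi\|^2+\|D_A^y\psi\|^2\le5|A|(\langle q_A\rangle+1). \tag{12}$$

**Blocks.** Set

$$\delta=\theta^4L,\qquad h=\theta^{11}L,\qquad\ell=\max(1,\lfloor\theta^{20}L\rfloor),\qquad F=\{j:|\xi_j|>\theta^{-4}L\}.$$

The levels in $F$ are frozen in their vacuum. Sort the others into the intervals $ih\le\xi_j<(i+1)h$, with $i$ an integer. Split the levels in each interval into blocks of size $\ell$ and at most one smaller block. The number of blocks is

$$n\le2\theta^{-15}+1+L/\ell\le5\theta^{-20}.$$

For a block $\beta$ of size $\ell_\beta$, let $B_\beta=\sum_{j\in\beta}a_j$. Keep its vacuum $|0_\beta\rangle$ and the state $|1_\beta\rangle=\ell_\beta^{-1/2}B_\beta^\dagger|0_\beta\rangle$.

On this qubit, put $\sigma_\beta^-=|0\rangle\langle1|$, $\sigma_\beta^+=|1\rangle\langle0|$ and $m_\beta=\sigma_\beta^+\sigma_\beta^-$. Let $\bar\omega_\beta$, $\bar c_\beta$ and $\bar s_\beta$ be averages over the block. Define

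$$\bar D^x=\sum_\beta\Big[\tfrac12\sqrt{\ell_\beta}\,\bar c_\beta\sigma_\beta^x-\bar s_\beta m_\beta\Big],\qquad\bar D^y=-\sum_\beta\tfrac12\sqrt{\ell_\beta}\,\sigma_\beta^y,$$

and the $n$-qubit Hamiltonian

$$\bar H_\Delta=\mathcal E(\Delta)-v_F+\sum_\beta2\bar\omega_\beta m_\beta-(u+\bar D^x)^2-(\bar D^y)^2. \tag{13}$$

Call $\Delta$ *admissible* if $\Delta\in\{\theta,2\theta,\dots,L\}$ and $u^2\le L/\theta^2$.

**Proposition.** *For every $\Delta>0$, $\bar H_\Delta\ge\lambda$. For some admissible $\Delta$, the lowest eigenvalue of $\bar H_\Delta$ is at most $\lambda+O(\theta L)$.*

For the first statement, let $P$ project onto the retained states. The frozen levels contribute $-v_F$ to (9). For the other levels, $D^x$ and $D^y$ compress to $\bar D^x$ and $\bar D^y$. Since $PD^2P\ge(PDP)^2$ for Hermitian $D$, we have $PH_\mu P\le\bar H_\Delta$. The second statement is proved next.

### D. Accuracy of the block Hamiltonian

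Write $\mathrm{Var}_A=\operatorname{Var}X_A+\operatorname{Var}Y_A$. Its square root is subadditive over disjoint sets.

Call level $j$ *soft* if $-\delta\le\xi_j<\delta$. Let $I$ be the set of soft levels if $\ell>1$ and there are at most $8\delta$ of them. Otherwise let $I$ be empty. Since $\delta/h$ is an integer, $I$ is a union of blocks. Let $M$ contain the remaining levels with $|\xi_j|\le15L$, and let $U$ contain the rest.

**Step 1: localizing the pair field.** Let $A$ be $I$ or $M$, skipping an empty set. Put $\tau^2=|A|/\theta$ and $g(x)=(2\pi\tau^2)^{-1/4}e^{-x^2/4\tau^2}$. Apply the measurement with Kraus operators

$$g(Y_A-y)\,g(X_A-x),\qquad(x,y)\in\mathbb R^2 .$$

When its outcome is averaged, each factor acts as a rotation generated by $X_A$ or $Y_A$. The angle is a centered Gaussian of variance $1/4\tau^2$.

The double commutators $[X_A,[X_A,H_\mu]]$ and $[Y_A,[Y_A,H_\mu]]$ have norm $O(|A|L)$. Indeed, they involve $|A|$ one-body terms of norm at most $15L$, and at most $|A|L$ two-body terms of bounded norm. The mean energy therefore rises by $O(|A|L/\tau^2)=O(\theta L)$.

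Immediately after each measurement, the mean squared difference between the observable and its outcome is $\tau^2$. A subsequent rotation by an angle $s$ changes $X_A$ by at most $|s||A|/2$ in norm. Hence the mean of $\mathrm{Var}_A$ is at most

$$\tau^2+2\tau^2+\frac{|A|^2}{8\tau^2}\le4\tau^2 .$$

Apply both measurements to a ground state of $H_\mu$. They act on disjoint sets, so neither spoils the variance bound of the other. Markov's inequality, applied to the three nonnegative quantities $\langle H_\mu\rangle-\lambda$, $\mathrm{Var}_I$ and $\mathrm{Var}_M$, gives an outcome state $\psi$ with

$$\langle H_\mu\rangle\le\lambda+O(\theta L),\qquad\mathrm{Var}_I=O(\theta^3L),\qquad\mathrm{Var}_M=O(L/\theta). \tag{14}$$

**Step 2: choosing $\Delta$.** A global rotation about $z$ preserves (14), so we may assume $\langle Y\rangle=0$ and $\langle X\rangle\ge0$. Choose $\Delta\in\{\theta,2\theta,\dots,L\}$ within $\theta$ of $\langle X\rangle$. By (9),

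$$\langle H_\mu\rangle=\mathcal E(\Delta)+\langle\Omega\rangle-\mathrm{Var}-(\langle X\rangle-\Delta)^2. \tag{15}$$

Together with (10) and (14), this gives

$$\langle\Omega\rangle+u^2\le\mathrm{Var}+O(\theta L).$$

On $U$ we have $\omega_j>15L$, so $\langle q_U\rangle\le\langle\Omega\rangle/30L$. By (12),

$$\mathrm{Var}\le3(\mathrm{Var}_I+\mathrm{Var}_M+\mathrm{Var}_U)\le O(L/\theta)+\tfrac12\langle\Omega\rangle .$$

Combining the last two inequalities, and then using (15), we obtain

$$\langle\Omega\rangle,\ u^2,\ \mathrm{Var}=O(L/\theta),\qquad\mathcal E(\Delta)\le\lambda+O(L/\theta). \tag{16}$$

In particular, $\Delta$ is admissible.

**Step 3: removing $I$ and $F$.** From now on, $A$ denotes the complement of $I\cup F$.

By (16), $\langle q_F\rangle=O(\theta^3)$. Each of $D_F^x$ and $D_F^y$ has the form $B+B^\dagger-\Gamma$. By (11), $\|B\psi\|$ and $\|\Gamma\psi\|$ are at most some $r=O(\theta^{3/2}\sqrt L)$, and

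$$\mathrm{Var}_F\le v_F+O(r\sqrt L).$$

Subadditivity then gives $\mathrm{Var}_A=O(L/\theta)$.

Let $C$ be $X_A-\langle X_A\rangle$ or $Y_A-\langle Y_A\rangle$. It commutes with $B$, so

$$|\langle C(B+B^\dagger-\Gamma)\rangle|=\big|2\operatorname{Re}\langle C\psi,B\psi\rangle-\langle C\psi,\Gamma\psi\rangle\big|\le3r\|C\psi\|=O(\theta L).$$

This bounds the covariance between $A$ and $F$. Including $I$ changes the variance by $O(\sqrt{\theta^3L}\sqrt{L/\theta})=O(\theta L)$. Therefore

$$\mathrm{Var}\le\mathrm{Var}_A+v_F+O(\theta L). \tag{17}$$

Let $\mathbf D=(u+D_A^x,\,D_A^y)$, and let $\|\mathbf D\psi\|^2$ be the sum of the squared norms of its two components. Define

$$H_A=\mathcal E(\Delta)-v_F+\Omega_A-\mathbf D\cdot\mathbf D .$$

Compressing $H_\mu$ to the vacuum on $I\cup F$ gives $H_A-v_I$. Also, $\|\mathbf D\psi\|^2\ge\mathrm{Var}_A$. With (14), (15) and (17), these facts give

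$$H_A\ge\lambda,\qquad\langle H_A\rangle_\psi\le\lambda+O(\theta L). \tag{18}$$

The levels outside $A$ are now spectators. If $\ell=1$, then $H_A=\bar H_\Delta$ and the proof is complete. Assume henceforth that $\ell>1$, so $L\ge\theta^{-20}$.

**Step 4: bounding the quasiparticle number.** We claim that $\omega_j\ge\delta$ on $A$. This is immediate if $I$ contains all the soft levels.

Otherwise there are more than $8\delta$ soft levels. For gap parameters up to $2\delta$, this implies

$$\frac{d\mathcal E}{d(\Delta^2)}=1-\sum_j\frac1{2\omega_j}\le1-\frac4{\sqrt5}<-\frac23 .$$

If $\Delta<\delta$, it follows from (10) that

$$\mathcal E(\Delta)\ge\mathcal E(2\delta)+2\delta^2\ge\lambda+2\theta^{-12}L,$$

which contradicts (16). Thus $\Delta\ge\delta$, and the claim holds.

By (16) and (12), we now have $\langle q_A\rangle=O(\theta^{-5})$ and $\|\mathbf D\psi\|=O(\theta^{-5/2}\sqrt L)$.

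Put $k=\theta^{-6}$. Let $J_1$ and $J_2$ be the cosine and sine of $\frac\pi2\min(q_A/k,1)$. The map $J\psi=(J_1\psi,J_2\psi)$ is an isometry and commutes with $\Omega_A$.

The parts of $\mathbf D$ that do not commute with $J$ change $q_A$ by one. Hence (11) gives

$$\|(\mathbf DJ-J\mathbf D)\psi\|=O(k^{-1}\theta^{-5/2}\sqrt L).$$

It follows that $\|\mathbf DJ\psi\|^2\ge\|\mathbf D\psi\|^2-O(\theta L)$, and so

$$\sum_{i=1,2}\langle J_i\psi,(H_A-\lambda)J_i\psi\rangle=O(\theta L).$$

Both terms are nonnegative by (18). Moreover, $\|J_2\psi\|^2\le\pi\langle q_A\rangle/2k=O(\theta)$. The normalized state $\varphi\propto J_1\psi$ is therefore supported on $q_A<k$ and satisfies

$$\langle H_A\rangle_\varphi\le\lambda+O(\theta L),\qquad\|\mathbf D\varphi\|=O(\theta^{-3}\sqrt L). \tag{19}$$

The second bound uses (12) and (16).

**Step 5: one qubit per block.** For each block $\beta\subset A$, define an isometry $\Phi_\beta$ into a qubit and an auxiliary system by

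$$|0_\beta\rangle\mapsto|0\rangle|\emptyset\rangle,\qquad|1_\beta\rangle\mapsto|1\rangle|\emptyset\rangle,\qquad|\zeta\rangle\mapsto|0\rangle|\zeta\rangle\quad\text{for }\zeta\perp0_\beta,1_\beta .$$

Here $|\emptyset\rangle$ is orthogonal to every $|\zeta\rangle$. Let $\Phi=\bigotimes_\beta\Phi_\beta$. Call a block *marked* on the orthogonal complement of $|0\rangle|\emptyset\rangle$.

Consider the two error operators

$$R_\beta^-=\Phi B_\beta-\sqrt{\ell_\beta}\,\sigma_\beta^-\Phi,\qquad R_\beta^+=\Phi B_\beta^\dagger-\sqrt{\ell_\beta}\,\sigma_\beta^+\Phi .$$

Both vanish when block $\beta$ is in its vacuum. Applying (11) to the remaining component gives

$$\|R_\beta^\pm\varphi\|^2\le6\ell\langle q_\beta\rangle_\varphi .$$

Block $\beta$ is marked in the range of both operators. For $R_\beta^+$ this is immediate. For $R_\beta^-$, it holds because $R_\beta^-$ also vanishes on $|1_\beta\rangle$, and $B_\beta\zeta\perp0_\beta$ whenever $\zeta\perp1_\beta$.

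Since $q_A<k$, each vector $R_\beta^\pm\varphi$ has at most $k$ marked blocks. A given set of marked blocks thus receives contributions from at most $k$ values of $\beta$. Applying Cauchy–Schwarz separately to each such set gives, for $|\gamma_\beta|\le1$,

$$\Big\|\sum_\beta\gamma_\beta R_\beta^\pm\varphi\Big\|^2\le k\sum_\beta\|R_\beta^\pm\varphi\|^2\le6\ell k^2 . \tag{20}$$

Let $\bar{\mathbf D}=(u+\bar D^x,\bar D^y)$, with the sums restricted to blocks in $A$. There are three contributions to $(\Phi\mathbf D-\bar{\mathbf D}\Phi)\varphi$.

1. On every interval that meets $A$, Step 4 gives $|dc/d\xi|\le1/\omega\le1/\delta$. Replacing $c_j$ by $\bar c_\beta$ therefore costs $O((h/\delta)\sqrt{Lk})$, by (11).
2. The terms containing $m_j$ or $m_\beta$ have total norm at most $2k$.
3. The remaining terms are $O(k\sqrt\ell)$, by (20).

Each contribution is $O(\theta^4\sqrt L)$. With (19), this yields

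$$\|\bar{\mathbf D}\Phi\varphi\|^2\ge\|\mathbf D\varphi\|^2-O(\theta L).$$

For the one-body term, $\Phi^\dagger m_\beta\Phi=|1_\beta\rangle\langle1_\beta|\le q_\beta$, and $\bar\omega_\beta\le\omega_j+h$ for $j\in\beta$. It therefore rises by at most $2hk=2\theta^5L$.

Finally, trace out the auxiliary systems and spectators, and put the qubits of the blocks in $I$ in $|0\rangle$. These qubits add no one-body energy. They contribute mean zero and nonnegative variance to $\bar D^x$ and $\bar D^y$, so they can only lower (13). The resulting $n$-qubit state has $\langle\bar H_\Delta\rangle\le\lambda+O(\theta L)$. This proves the Proposition. ∎

### E. Particle number, circuits and noise

**Particle number.** Let $\hat E(N')$ be the lowest eigenvalue of $\sum_j2e_jn_j-X^2-Y^2$ with $N'$ pairs. We show that it is convex in $N'$. This type of argument is known [17,18], and we include it for completeness.

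Let $P_{ij}$ exchange spins $i$ and $j$. Then

$$X^2+Y^2=\sum_{i<j}P_{ij}-Z^2+\text{const}.$$

Since $Z^2=(N'-L/2)^2$ is convex, it suffices to treat $H'=\sum_j2e_jn_j-\sum_{i<j}P_{ij}$.

Identify each configuration with the product of the variables $z_j$ of its occupied levels. A polynomial is *stable* if it has no zero with all $\operatorname{Im}z_j>0$. Borcea, Brändén and Liggett [17] proved the following. If a multi-affine polynomial with nonnegative coefficients is stable, then so is any convex combination of it and its image under a transposition of variables.

Thus $e^{sP_{ij}}$ preserves stability for $s\ge0$. So does $e^{-2se_jn_j}$, which rescales $z_j$ by a positive factor. By the Trotter formula and Hurwitz's theorem, $e^{-sH'}\prod_j(1+z_j)$ is stable.

Setting every $z_j=z$ gives a real-rooted polynomial. Its coefficients are $\langle\mathbf1_{N'}|e^{-sH'}|\mathbf1_{N'}\rangle>0$, where $\mathbf1_{N'}$ is the sum of all $N'$-pair configurations. By Newton's inequalities, they are log-concave in $N'$. By Perron–Frobenius, $-s^{-1}$ times their logarithms tend to the sector ground energies as $s\to\infty$. These energies are therefore convex.

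Using $V=X^2+Y^2+Z$, convexity gives

$$E_{\rm corr}=\max_\mu\big[\lambda(\mu)+(\mu-1)(N-L/2)\big]+\sum_je_j-E_{\rm HF}. \tag{21}$$

The maximum is attained at $\mu=\hat E(N+1)-\hat E(N)$. Since $0\le X^2+Y^2\le L^2$, this lies within $L^2$ of the $(N+1)$th smallest value of $2e_j$. The bracket in (21) is $L$-Lipschitz in $\mu$. A grid of $O(L^2/\theta)$ values with spacing $\theta$ therefore determines it to within $\theta L$.

**Circuits.** For admissible $\Delta$, put

$$H''=\frac{\bar H_\Delta-\mathcal E(\Delta)+v_F}{L}.$$

We have $\bar\omega_\beta\le2\theta^{-4}L$, $u^2\le L/\theta^2$ and $\sum_\beta\sqrt{\ell_\beta}\le\sqrt{nL}$. The sum of the absolute Pauli coefficients of $H''$ is therefore bounded by a polynomial in $1/\theta$ alone.

Rotate each qubit about $y$ so that $u+\bar D^x=\text{const}+\sum_\beta r_\beta\sigma_\beta^x$. Since $\bar c_\beta^2+\bar s_\beta^2\le1$,

$$r_\beta^2=\tfrac14(\ell_\beta\bar c_\beta^2+\bar s_\beta^2)\le\tfrac14\ell_\beta .$$

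Up to a constant and fields in the $xz$ plane, we then have

$$H''=-\sum_{\beta<\beta'}\big(J^y_{\beta\beta'}\sigma_\beta^y\sigma_{\beta'}^y+J^x_{\beta\beta'}\sigma_\beta^x\sigma_{\beta'}^x\big),$$

$$J^y_{\beta\beta'}=\frac{\sqrt{\ell_\beta\ell_{\beta'}}}{2L}\ \ge\ \frac{2|r_\beta r_{\beta'}|}{L}=|J^x_{\beta\beta'}| .$$

Theorem 1 of Bravyi, Gosset, Liu and Wong [5], with the axes relabeled, applies to such Hamiltonians. It states that if $J^y\ge|J^x|$ on every bond, then, with arbitrary fields in the $xz$ plane, adding $-\nu\sum_\beta\sigma_\beta^y$ with $\nu>0$ produces a spectral gap of at least $2\nu$.

Following their Corollary 1, use the path

$$sH''-(1+\theta/n-s)\sum_\beta\sigma_\beta^y,\qquad0\le s\le1 .$$

It starts from a product ground state, has a gap of at least $2\theta/n$, and ends within $\theta$ of $H''$ in norm. The adiabatic theorem [19] and the first-order Trotter formula give an $n$-qubit circuit whose output has energy within $O(\theta)$ of the lowest eigenvalue of $H''$. Its number of operations, $n_{\rm op}$, is polynomial in $1/\theta$, including any routing and the final measurement.

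**Noise.** A run contains a fault with probability

$$\eta=O\big(n_{\rm op}(p+nt_g/T)\big).$$

Whatever the faults are, they change each measured Pauli expectation by at most $2\eta$. If $p$ and $t_g/T$ are at most a sufficiently high fixed power of $\theta$, the bias in $\langle H''\rangle$ is at most $\theta$.

By Hoeffding's inequality, $\mathrm{poly}(1/\theta)\log(2L)$ runs per pair $(\mu,\Delta)$ keep all statistical errors below $\theta$ with probability at least 0.99. We thus know the lowest eigenvalue of every admissible $\bar H_\Delta$ to within $O(\theta L)$.

Minimize over $\Delta$ and insert the result into (21), maximizing over the grid of $\mu$. By the Proposition, the total error is $O(\theta L)$. Choosing $\theta$ to be a sufficiently small multiple of $\varepsilon$ and restoring $G$ proves Theorem 2. ∎
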